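# Laguerre-type orthogonal polynomials at the sharp smoothness threshold, uniformly in α

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Plancherel–Rotach asymptotics in the whole complex plane for the weights $x^\alpha e^{-Q(x)}$ on $(0,\infty)$, where $Q$ has power-like growth and only $3/2+\varepsilon$ derivatives. The smoothness threshold is sharp. The estimates are uniform in $\alpha$, which may grow with the degree, so they cover the whole transition from a hard to a soft edge.

## 1. Previous work and what is new

Let $p_n=\gamma_nx^n+\cdots$, $\gamma_n>0$, be orthonormal for $w=x^\alpha e^{-Q}$, with
$$xp_n=B_np_{n+1}+A_np_n+B_{n-1}p_{n-1}.$$
For polynomial $Q$ and fixed $\alpha>-1$, Vanlessen [V] obtained asymptotic expansions of $p_n$ in the whole plane, and of $A_n,B_n,\gamma_n$. The best related results I know are the following.

- Huybrechs and Opsomer [HO] computed higher-order terms. For non-polynomial $Q$ their formulas are conjectural. Charlier and Gharakhloo [CG] treated analytic Laguerre-type potentials with fixed $\alpha$.
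- Kriecherbauer and McLaughlin [KM] cover $Q=x^m$ with $\alpha=\pm\frac12$.
- McLaughlin and Miller [MM] obtained edge asymptotics for non-analytic varying weights on $\mathbb R$, assuming two Lipschitz derivatives.
- Weaker smoothness suffices off the support or in the bulk [LL, DY]. It also suffices for the hard-edge kernel limit of a fixed measure [ELW].
- The hard-to-soft transition is understood for the limiting kernels [BF, YZ] and for the classical ensembles $Q=x$ [LVX].

This paper proves three things that, to my knowledge, are new.

1. Bessel, Airy and exterior asymptotics hold for $Q$ of class $C^{3/2+\varepsilon}$.
2. They hold uniformly for $\alpha=O(n)$, and under a mild extra condition with no upper bound on $\alpha$. This is new even for general polynomial $Q$. In that case we also make the coefficient formulas of [V, Theorem 2.1], with their $O(n^{-2})$ error, uniform in $\alpha$.
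3. The threshold $3/2$ is optimal, and so is our error rate for every smoothness class between $C^{3/2}$ and $C^3$, the latter excluded.

We use the matrix of Fokas, Its and Kitaev [FIK], the Airy and Bessel models of [DKMVZ, KMVV], the $\bar\partial$ idea of [MM], and Olver's Liouville–Green method [O]. Instead of opening lenses, we compose the models with a non-analytic phase. We then control the error in a weighted norm adapted to the edges.

## 2. Results

For integer $\kappa$, $C^\kappa$ means $C^{\kappa-1,1}$. Let $Q\in C[0,\infty)\cap C^1(0,\infty)$, and put $q(x)=xQ'(x)$, $q(0)=0$.

**(H$_\kappa$)** The function $q$ is eventually positive. As $t\to\infty$, the functions $x\mapsto q(tx)/q(t)$ stay bounded in $C^\kappa[0,1]$ and converge pointwise to $x^m$, for some $m>0$.

**(H′)** The function $q$ is eventually continuously differentiable, and $xq'(x)/q(x)\to m$.

If $\kappa>1$, then (H$_\kappa$) implies (H′). Both conditions hold for nonconstant polynomials with positive leading coefficient (any $\kappa$), and for $x^m\log^p(2+x)$ (any $\kappa<m$).

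Assume (H$_\kappa$) with $\frac12<\kappa\le3$. Put $\kappa_1=\min(\kappa,1)$, and fix $\alpha_0>-\kappa_1$ and $A>0$. **All estimates are uniform in**
$$\alpha_0\le\alpha<\infty\ \text{ if (H′) holds},\qquad \alpha_0\le\alpha\le An\ \text{ otherwise}.$$
The error rate is
$$\epsilon_n=n^{-(2\kappa-1)/3}\ \ (\kappa<2),\qquad \epsilon_n=n^{-1}\log n\ \ (\kappa=2),\qquad \epsilon_n=n^{-1}\ \ (\kappa>2).$$

**Extension of $Q$.** Extend $q$ to $x<0$ by its Taylor polynomial of degree $\lceil\kappa\rceil-1$ at $0$, and extend $Q$ by $Q'=q/x$. Fix $\psi\in C_c^\infty(-\frac14,\frac14)$ with $\psi(-t)=\overline{\psi(t)}$ and $\int t^j\psi=i^j$ for $0\le j\le4$. Put
$$\tilde Q(x+iy)=\int Q(x+ty)\psi(t)\,dt,\qquad \tilde q=z\,\partial\tilde Q .$$
For polynomial $Q$, take $\tilde Q=Q$ instead. We work in the closed upper half-plane and write $z=x+iy=re^{i\vartheta}$, $0\le\vartheta\le\pi$. The lower half-plane follows by conjugation.

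**The phase.** Let $\nu=\max(\alpha,1)$. Let $\omega$ be the arcsine probability measure on $[a,b]$, where $0<a<b$ solve
$$\int q\,d\omega=2n+\alpha,\qquad \sqrt{ab}\int \frac{q(t)}t\,d\omega(t)=\nu. \tag{1}$$
Put $L=b-a$, $\rho=\sqrt{(z-a)(z-b)}\sim z$ and $\beta=\big(\frac{z-b}{z-a}\big)^{1/4}\sim1$. Define
$$h(z)=\int\frac{\tilde q(z)-q(t)}{z-t}\,d\omega(t),\qquad d\mu=\frac{h(t)|\rho(t)|}{2\pi t}\,dt\ \text{ on }[a,b],$$
$$G(z)=\ell+\frac\nu2\log(-z)+\int\log(t-z)\,d\mu(t),\qquad \xi=\tfrac12\tilde Q-G .$$
The real constant $\ell$ is fixed by $\operatorname{Re}\xi(b)=0$.

Let $c_a=i\pi\nu/2$ and $c_b=i\pi(n+\alpha/2)$, and set
$$\Omega_a=\mathbb C\setminus\{\operatorname{Re}\xi\ge0,\ |\operatorname{Im}\xi|\ge\operatorname{Im}c_a\},\qquad \Omega_b=\mathbb C\setminus\{\operatorname{Re}\xi\ge0,\ \operatorname{Im}\xi\le\operatorname{Im}c_b\}.$$
Define $s$ on $\overline\Omega_a$ and $f$ on $\overline\Omega_b$ by
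$$\xi=-\sqrt k-\nu\log\frac s{\nu+\sqrt k},\quad k=\nu^2+s^2;\qquad \xi-c_b=\tfrac23f^{3/2},\quad 0\le\arg f\le\pi .$$
The first is the classical conformal map of $\operatorname{Re}s>0$ onto $\Omega_a$ [O, Ch. 10, §7]. It sends $-i\nu$ to $c_a$.

**Regions and main terms.** For a small fixed $\delta$, let $\Sigma=\{\vartheta\le2\delta L/b\}$ and
$$U_a=\{r\le2\delta b\}\cup\big(\Sigma\cap\{r\le a+\tfrac23L\}\big),\qquad U_b=\Sigma\cap\{r\ge a+\tfrac13L\}.$$
Let $U_\infty=\{\operatorname{dist}(z,\{0\}\cup[a,b])\ge cL\}$, with any fixed $c>0$. For small $c$ the three regions cover the half-plane. Define
$$(v_1,v_2)=\begin{cases}(-1)^n\big(\beta k^{1/4}J_\alpha(is),\ \beta^{-1}k^{-1/4}\,is\,J_\alpha'(is)\big)&\text{on }U_a,\\[2pt] \sqrt2\,\big(-\beta f^{-1/4}\mathrm{Ai}'(f),\ \beta^{-1}f^{1/4}\mathrm{Ai}(f)\big)&\text{on }U_b,\\[2pt] (2\pi)^{-1/2}e^{c_b-\xi}\,(\beta,\ \beta^{-1})&\text{on }U_\infty .\end{cases}$$
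On the positive axis, $is>0$ and $f$ is real. Finally, for $E\in\{a,b\}$, put
$$r_E=\Big(\frac{2E}{h(E)\sqrt L}\Big)^{2/3},\quad \lambda=\Big(\frac{|z-b|+r_b}{|z-a|+r_a}\Big)^{1/4},\quad N=(\lambda+\lambda^{-1})(\lambda^{-1}|v_1|+\lambda|v_2|).$$
The function $N$ is the envelope of the main term. On $[a,b]$ it is comparable to $\lambda+\lambda^{-1}$. Write $\varphi_j=p_j(z)z^{\alpha/2}e^{-\tilde Q(z)/2}$.

**Theorem 1.** For large $n$ these objects are well defined. Uniformly for $z\neq0$ in each of the three regions,
$$\sqrt L\,\varphi_n=v_2+v_1+O(\epsilon_nN),\qquad \sqrt L\,\varphi_{n-1}=v_2-v_1+O(\epsilon_nN). \tag{2}$$
Moreover,
$$A_n=\frac{a+b}2+O(\epsilon_nL),\qquad B_{n-1}=\frac L4+O(\epsilon_nL),\qquad \gamma_n=e^\ell\sqrt{\frac2{\pi L}}\,(1+O(\epsilon_n)).$$

**Corollary.** Let $K_n(z,z')=\sum_{j<n}\varphi_j(z)\varphi_j(z')$. Then $r_bK_n(b+r_bX,b+r_bX')$ converges locally uniformly to the Airy kernel. If $\alpha\to\infty$, however slowly, so does $r_aK_n(a-r_aX,a-r_aX')$.

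**Theorem 2.** Let $Q$ be a polynomial. Then the errors in (2) are $O((|v_1|+|v_2|)/n)$. With $g(x)=x/h(x)$, uniformly for $1\le\alpha<\infty$,
$$B_{n-1}=\frac L4+O\Big(\frac L{n^2}\Big),\qquad A_n=\frac{a+b}2+\frac{g(b)-g(a)}L+O\Big(\frac L{n^2}\Big),$$
$$\gamma_n=e^\ell\sqrt{\frac2{\pi L}}\Big(1-\frac{g(a)+g(b)}{3L^2}-\frac{g'(b)-g'(a)}{8L}+O(n^{-2})\Big).$$

**Theorem 3.** Let $\frac12\le\kappa<2$ and $\alpha=1$. There is a smooth $Q$ satisfying (H$_\kappa$) such that, for infinitely many $n$, some point of $[a,b]\cap U_b$ has
$$|\sqrt L\,\varphi_n-v_1-v_2|\ge c\,n^{-(2\kappa-1)/3}N,$$
with $c>0$ fixed. So the rate in (2) is optimal for the class, and at $\kappa=\frac12$ the error need not be $o(N)$.

## 3. The phase

Put
$$\Lambda=|z-a|+|z-b|,\quad M=\max(r,b),\quad H=q(M)/M,\quad H_0=q(b)/b,$$
and fix $0<\eta<\kappa_1-\frac12$. The functions $q(t\,\cdot)/q(t)$ are bounded in $C^\kappa$ on compact intervals. By Arzelà–Ascoli they tend to $x^m$ in $C^{1/2+\eta}[0,2]$. Under (H′) their derivatives also converge uniformly on $[\frac12,2]$.

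Since $q(0)=0$, we have $q(b)\lesssim q(M)(b/M)^{1/2}$. Also $M/b\le2\Lambda/L$. Hence
$$H\gtrsim H_0(L/\Lambda)^{1/2},\qquad H/M\gtrsim (H_0/b)(L/\Lambda)^{3/2}. \tag{3}$$

**Lemma 4.** For large $n$:

(a) System (1) has a solution. Every solution has $b\to\infty$, and $L\asymp b$ if $\alpha\le An$.

(b) For real $t$ with $|z-t|\le\Lambda$,
$$|z\bar\partial\tilde Q|\lesssim H\Lambda(y/\Lambda)^\kappa,\qquad |\tilde q(z)-q(t)|\lesssim H\Lambda(|z-t|/\Lambda)^{\kappa_1}.$$

(c) We have $h\asymp H$ on $[0,\infty)$. If $x'\ge0$ and $|z-x'|\le\Lambda/4$, then $|h(z)-h(x')|\lesssim H(|z-x'|/\Lambda)^\eta$.

(d) We have $\partial\xi=\rho h/(2z)$, $\bar\partial\xi=\frac12\bar\partial\tilde Q$ and $\xi(E)=c_E$. Moreover,
$$\nu\asymp H_0\sqrt{ab},\qquad n\asymp H_0L^2/b. \tag{4}$$

*Proof.* (a) For large $b$, $\int q\,d\omega\asymp q(b)$ uniformly in $a/b\in[0,1]$. The ratio of the second left side in (1) to the first is continuous in $(a/b,b)$. It equals $1$ at $a=b$. It equals $0$ at $a=0$, because $q(t)/t=O(t^{\kappa_1-1})$ and $\kappa_1>\frac12$. The Poincaré–Miranda theorem gives a solution.

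The first equation forces $b\to\infty$. If $a\ge b/2$, the ratio is at least $\sqrt{a/b}$. Since it equals $\nu/(2n+\alpha)$, the last claim follows.

(b) We first prove the bounds with $M$ in place of $\Lambda$, scaling so that $M=q(M)=1$. The extension reproduces polynomials of degree at most $4$, so we may subtract from $q$ its Taylor polynomial at $0$. Then $Q'(x)=O(|x|^{\kappa-1})$. Between $x/2$ and $3x/2$, the $C^\kappa$ and $C^{\kappa_1}$ seminorms of $Q'$ are $O(1/|x|)$. Now
$$2\bar\partial\tilde Q=\int Q'(x+ty)(1+it)\psi\,dt,\qquad 2\partial\tilde Q=\int Q'(x+ty)(1-it)\psi\,dt,$$
and $(1+it)\psi$ annihilates cubics.

If $y\le|x|$, Taylor's formula gives $\bar\partial\tilde Q=O(y^\kappa/|x|)$ and $\partial\tilde Q-Q'(x)=O(y^{\kappa_1}/|x|)$. If $y\ge|x|$, both derivatives are $O(y^{\kappa-1})$. In either case $z\bar\partial\tilde Q=O(y^\kappa)$ and $\tilde q(z)-q(x)=O(y^{\kappa_1})$, as required.

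Since $\Lambda\le4M$, this proves (b) when $\kappa\ge1$ or $\Lambda\gtrsim M$. Otherwise $z$ is close to $b$ and $L/b$ is small, so (H′) is in force by (a). Then $Q''=O(H_0/b)$ near $b$, which gives both bounds with the better exponent $1$.

(c) Let $t\in[a,b]$ and $d_0=\min(|z-t|,|x'-t|)$. By (b), the integrands of $h(z)$ and $h(x')$ differ by
$$O\big(H\Lambda^{1-\kappa_1}|z-x'|^\eta d_0^{\,\kappa_1-1-\eta}\big).$$
To see this, bound them separately if $|z-x'|\ge d_0$, and subtract them otherwise. Also $\int|z-t|^{-p}d\omega\lesssim\Lambda^{-p}$ for $0\le p<\frac12$. This gives the continuity estimate, and likewise $|h|\lesssim H$.

Let $h_*$ be formed from $q_*(x)=q(b)(x/b)^m$, with the same $\omega$. Applying the bound for $|h|$ to $q-q_*$, with the convergence noted above, gives $h=h_*+o(H_0)$ on $[0,2b]$. The integrand of $h_*$ is nonnegative, and is $\gtrsim H_0$ for $t\ge b/2$. Hence $h\gtrsim H_0$ there. For $x\ge2b$ and $t\le b$ we have $q(x)-q(t)\asymp q(x)$, so $h\asymp H$.

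(d) Consider
$$\frac{\tilde q-\rho h}{2z}=\frac\rho{2z}\int\frac{q(t)\,d\omega}{z-t}.$$
This function is analytic off $\{0\}\cup[a,b]$, is bounded near $[a,b]$, and has jump $-2\pi i\mu'$. By (1), it has residue $\nu/2$ at $0$ and is asymptotic to $(n+\alpha/2)/z$. By Liouville's theorem it equals $G'$, and $\mu$ has mass $n+(\alpha-\nu)/2$. The identities for $\xi$ follow.

Finally, (4) follows from $\nu=\sqrt{ab}\,h(0)$ and $\int_a^b|\rho|\,dt/(2\pi t)=(\sqrt b-\sqrt a)^2/4$. ∎

By (4), $(L/r_E)^{3/2}\gtrsim n$, and $(a/r_a)^{3/2}\asymp\nu$ when $a\le L$. In particular $r_E\lesssim\min(E,L)$.

For $\xi\in\overline\Omega_E$, let $d_\partial$ be its distance to $\partial\Omega_E$. Let $d$ be its distance to the corners, which are $\pm c_a$ for $\Omega_a$ and $c_b$ for $\Omega_b$. Put $\Delta=\vartheta H|\rho|$.

**Lemma 5.** If $\delta$ is small, then on $U_a\cup U_b$
$$\begin{cases}0\le\operatorname{Im}\xi\le\pi\nu/2-c\Delta,& r\le a,\\ \operatorname{Re}\xi\le-c\Delta,& a\le r\le b,\\ \operatorname{Im}(\xi-c_b)\ge c\Delta,& r\ge b,\end{cases}\qquad\quad |\xi(z)-\xi(r)|\lesssim\Delta . \tag{5}$$
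Consequently, for $z\in U_E$ we have $\xi(z)\in\overline\Omega_E$ and $d_\partial\gtrsim\Delta$. Furthermore,
$$\min(1,d)\asymp\min(1,|z-E|/r_E)^{3/2},\qquad d\gtrsim n\ \text{ if }|z-E|\gtrsim L. \tag{6}$$

*Proof.* On $U_a\cup U_b$ we have $|z-r|\lesssim\delta\Lambda$. Also $|\rho|\gtrsim(y\Lambda)^{1/2}$. So Lemma 4 gives
$$\partial_\vartheta\xi=\tfrac i2\rho(z)h(r)\,(1+O(\delta^\eta)).$$
We integrate this along the circular arc from $r$ to $z$. On that arc $|\rho|$ increases, and it is comparable to $|\rho(z)|$ after the first quarter. Note that $\arg(z-b)=\pi-O(\delta)$ on $U_a$ and $\arg(z-a)=O(\delta)$ on $U_b$.

- If $r\le a$, then $\arg\rho\in[\frac{3\pi}4-O(\delta),\pi]$. So $\operatorname{Im}\xi$ decreases at rate $\asymp H|\rho|$. It stays nonnegative in the disc, because it vanishes at $\vartheta=\pi$. It stays nonnegative in $\Sigma$, because there $\Delta\lesssim\delta\nu$.
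- If $a\le r\le b$ and $\vartheta\le\frac\pi2$, then $\arg\rho\in[\frac\pi4,\frac{7\pi}8]$. So $\operatorname{Re}\xi$ decreases at rate $\asymp H|\rho|$. For $\vartheta\geq\frac\pi2$ its derivative is at most $C\delta^\eta H|\rho|$.
- If $r\ge b$, then $\arg\rho\in[0,\frac\pi4+O(\delta)]$. So $\operatorname{Im}\xi$ increases at rate $\asymp H|\rho|$.

This proves (5), with constants independent of $\delta$.

Since $d\ge d_\partial\gtrsim\Delta\gtrsim|\xi(z)-\xi(r)|$, we obtain
$$d\asymp\Delta+|\xi(r)-c_E|\asymp\Delta+\Big|\int_E^rH|\rho|\frac{dx}x\Big|.$$
For $|z-E|\le\frac12\min(E,L)$ this is comparable to $(|z-E|/r_E)^{3/2}$. In general $|\rho|\gtrsim(L|z-E|)^{1/2}$ on $U_E$, and $|z-E|\le|r-E|+r\vartheta$. Hence
$$d\gtrsim\min\Big(n,\ \frac{H_0L^{1/2}|z-E|^{3/2}}{E+|z-E|}\Big).$$
Together with $r_E\lesssim\min(E,L)$, this proves (6). ∎

## 4. The two models

Let
$$\sigma_3=\operatorname{diag}(1,-1),\qquad \Theta=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$
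and put $\mathcal A_1=\sqrt{2\pi}\,\mathrm{Ai}$, $\mathcal A_2=\sqrt{\pi/2}\,(i\mathrm{Ai}-\mathrm{Bi})$. As functions of $\xi\in\Omega_E$, define
$$\Phi_a=k^{\sigma_3/4}\begin{pmatrix}I_\alpha(s)&K_\alpha(s)\\ sI_\alpha'(s)&sK_\alpha'(s)\end{pmatrix}\pi^{\sigma_3/2},\qquad \Phi_b=f^{-\sigma_3/4}\begin{pmatrix}-\mathcal A_1'(f)&-\mathcal A_2'(f)\\ \mathcal A_1(f)&\mathcal A_2(f)\end{pmatrix}e^{-c_b\sigma_3}.$$
Put $F_E=\Phi_Ee^{\xi\sigma_3}$ and $\xi_E=\xi-c_E$. Both matrices have determinant $-1$. The Bessel and Airy equations give
$$\Phi_E'=\begin{pmatrix}\tau&-1\\-1-\upsilon&-\tau\end{pmatrix}\Phi_E. \tag{7}$$
Here $\tau$, $\upsilon$ and an auxiliary function $u$ are:

- for $E=a$: $\ \tau=\dfrac{\nu^2-k}{2k^{3/2}}$, $\ \upsilon=\dfrac{\alpha^2-\nu^2}k$, $\ u=\dfrac1{8k^{1/2}}-\dfrac{5\nu^2}{24k^{3/2}}$;
- for $E=b$: $\ \tau=-\dfrac1{6\xi_b}$, $\ \upsilon=0$, $\ u=\dfrac7{72\xi_b}$.

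In both cases $\tau^2+\tau'=-2u'$. Put
$$S_E=\begin{pmatrix}0&u\\u+\tau&0\end{pmatrix},\qquad \mathcal L=\begin{pmatrix}1&0\\-ie^{2\xi-i\pi\alpha}&1\end{pmatrix}.$$
This formula for $\mathcal L$ applies in the quadrant $\operatorname{Re}\xi\le0$, $\operatorname{Im}\xi_a\ge0$ if $E=a$, and in the quadrant $\operatorname{Re}\xi\le0$, $\operatorname{Im}\xi_b\le0$ if $E=b$. Elsewhere set $\mathcal L=I$.

Let $d_*=\min(d,\nu)$ if $E=a$ and $\operatorname{Re}\xi>0$, and $d_*=d$ otherwise. Since $F_a(\bar\xi)=\overline{F_a(\xi)}$, we state estimates for $F_a$ only when $\operatorname{Im}\xi\ge0$.

Call $\xi$ *exceptional* if $E=a$, $\alpha<1$ and $|s|<\frac12$. Fix $\theta$ with $\max(0,-\alpha_0)<\theta<\kappa_1$.

**Lemma 6.** Let $\xi\in\overline\Omega_E$ be non-exceptional.

(a) If $d\ge1$, then $F_E=(I+O(1/d_*))\Theta\mathcal L$. If also $E=b$ or $\alpha\ge1$, then
$$F_E=(I+S_E+O(d_*^{-2}))\Theta\mathcal L .$$

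(b) Let $V=\min(1,d)^{\mp\sigma_3/6}$, with the upper sign for $E=a$. Then
$$\|VF_E\|\lesssim1,\qquad \|VF_E'F_E^{-1}V^{-1}\|\lesssim\frac1{d_\partial(1+d_\partial)}.$$

At exceptional points, the columns of $\Phi_a$ are $O(|s|^\alpha)$ and $O(|s|^{-|\alpha|}\log|1/s|)$, and $\|F_a'F_a^{-1}\|\lesssim|s|^{-2\theta}$.

*Proof.* (a) For $E=b$ this is the standard Airy expansion [DLMF, §9.7]. For $E=a$ we use
$$\pi I_\alpha(s)=iK_\alpha(se^{i\pi})-ie^{-i\pi\alpha}K_\alpha(s). \tag{8}$$
If $\alpha<1$, then $\nu=1$ and $\xi=-s+O(1/s)$. The claim follows from (8) and the large-argument expansion of $K_\alpha$ [DLMF, §10.40].

Now let $\alpha=\nu\ge1$. A solution of (7) has the form $(\mathsf y,\tau\mathsf y-\mathsf y')^T$ with $\mathsf y''=(1-2u')\mathsf y$. Writing $\mathsf y=e^{\mp\xi}(1\pm u+\varepsilon)$ gives
$$\varepsilon''\mp2\varepsilon'=-2u'\varepsilon\mp(2uu'+u'').$$
Both $u$ and $\tau$ are $\nu^{-1}$ times a fixed function of $\xi/\nu$. Their explicit forms give
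$$|u|\lesssim d_*^{-1},\qquad |\tau|\lesssim d^{-1},\qquad |u'|\lesssim d^{-2},\qquad |u''|\lesssim d^{-3}.$$
Along a path from infinity on which $|e^{\mp\xi}|$ does not decrease, the equation for $\varepsilon$ is a Volterra equation with bounded kernel. By Gronwall's inequality, its solution satisfies
$$|\varepsilon|+|\varepsilon'|\lesssim\exp\Big(C\int d^{-2}|d\xi|\Big)\int d^{-2}d_*^{-1}|d\xi| .$$
The right side is $O(d_*^{-2})$ at the endpoint of each of the following paths.

- For $K_\nu(s)$, use the horizontal ray from $-\infty$ if $\operatorname{Re}\xi\le0$. Otherwise use the real axis from $-\infty$, followed by a vertical segment.
- For $I_\nu(s)$ with $0\le\operatorname{Im}\xi\le\pi\nu/2$ and $\operatorname{Re}\xi\ge-\nu$, use the real axis from $+\infty$, followed by a vertical segment.
- At the remaining points, use the vertical ray from $+i\infty$ for $K_\nu(se^{i\pi})$, and then (8). If such a point is outside the quadrant, the term $e^{2\xi}$ is $O(e^{-cd})$.

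The two $K$ solutions are normalised by their large-argument limits. For $I_\nu$, Stirling's formula gives
$$\lim_{s\to0}\sqrt{2\pi}\,k^{1/4}I_\nu(s)e^\xi=\frac{\sqrt{2\pi\nu}\,\nu^\nu e^{-\nu}}{\Gamma(\nu+1)}=1+u(+\infty)+O(\nu^{-2}).$$
This proves (a).

(b) For $d\le1$ we have $\tau=\pm1/(6\xi_E)+O(d^{-1/3})$. So $\xi_E^{\mp\sigma_3/6}\Phi_E$ solves a linear system with coefficients $O(d^{-1/3})$. Gronwall's inequality along radii from $d=1$, together with (a), bounds $VF_E$.

For $d_\partial\le4$, the derivative bound follows from (7) and
$$F_E'F_E^{-1}=\Phi_E'\Phi_E^{-1}+F_E\sigma_3F_E^{-1}. \tag{9}$$
For $d_\partial\ge2$, part (a) gives $F_E=\Theta+O(1/d_\partial)$. Cauchy's estimate then handles $d_\partial\ge4$.

At exceptional points, use the small-argument bounds for $I_\alpha$ and $K_\alpha$ in (9). ∎

## 5. The main estimate

In estimates we now measure lengths in units of $L$, so that $L=1$.

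**Step 1: the exact matrix.** Let $P_j=(-1)^jp_j$ and $\hat P_j(z)=\frac1{2\pi}\int\frac{P_jw}{t-z}\,dt$. Put
$$T=e^{\ell\sigma_3}\begin{pmatrix}P_n/\gamma_n&\hat P_n/\gamma_n\\2\pi\gamma_{n-1}P_{n-1}&2\pi\gamma_{n-1}\hat P_{n-1}\end{pmatrix}\big((-z)^{\alpha/2}e^{-G}\big)^{\sigma_3}.$$
This is the normalised matrix of [FIK]. It is analytic off $[0,\infty)$, has determinant $1$, and tends to $I$ at infinity. It is real on $(-\infty,0)$. By Plemelj's formula, on $(0,\infty)$
$$\Theta Te^{(i\pi\alpha/2-\xi)\sigma_3}=(\text{real matrix})\begin{pmatrix}1&i/2\\0&1\end{pmatrix}. \tag{10}$$

**Step 2: the approximation.** Let $\chi$ be a smooth cutoff, equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
$$\chi_\infty=\Big(1-\chi\big(\tfrac r{\delta b}\big)\Big)\Big(1-\chi\big(\tfrac{b\vartheta}{\delta L}\big)\Big),\quad \chi_a=(1-\chi_\infty)\,\chi\big(\tfrac{3(r-a)}L\big),\quad \chi_b=1-\chi_a-\chi_\infty,$$
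$$F=\chi_aF_a(\xi)+\chi_bF_b(\xi)+\chi_\infty\Theta,\qquad P=\beta^{\sigma_3}F .$$
Then $P$ is real on $(-\infty,0)$ and tends to $\Theta$ at infinity.

It also satisfies (10) in place of $\Theta T$. Indeed, $\beta k^{1/4}$ and $\beta f^{-1/4}$ are positive on the relevant parts of $(0,\infty)$, and
$$I_\alpha(-it)=e^{-i\pi\alpha/2}J_\alpha(t),\qquad K_\alpha(-it)=\tfrac{i\pi}2e^{i\pi\alpha/2}H^{(1)}_\alpha(t).$$
So each model satisfies (10). That condition is real-linear, and $\chi_\infty=0$ on the positive axis.

Consider the *transition set*, where at least two cutoffs are nonzero. If $\chi_\infty\ne0$, then $|\rho|\gtrsim\Lambda$, so (3) and (4) give $\Delta\gtrsim n\Lambda^{1/2}$. On $U_a\cap U_b$ we have $|\xi(r)-c_E|\gtrsim n$ and $\Delta\lesssim\delta n$, so $\xi$ lies in both quadrants. By Lemma 6(a), the matrices being combined are therefore bounded and differ by
$$O(n^{-1}\Lambda^{-1/2}). \tag{11}$$
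In particular $\det F=-1+O(1/n)$.

We also have
$$F=\Theta+O(1/n)\quad\text{on }U_\infty. \tag{12}$$
Indeed, $d\gtrsim n$ on $U_\infty\cap U_E$. If $d_*\ne d$ there, then $r<a$ by (5), so $a\gtrsim L$ and $\nu\gtrsim n$. If $\mathcal L\neq I$, then $a\le r\le b$, so $\Delta\gtrsim n$ and $\mathcal L=I+O(e^{-cn})$.

Let $D=\lambda^{\sigma_3}$. By (6), the diagonal entries of $D^{-1}\beta^{\sigma_3}$ are comparable in modulus to those of $V$ on $U_E$. Hence $D^{-1}P$ is bounded at non-exceptional points.

Exceptional points have $\nu=1$ and $\operatorname{Re}\xi>0$, hence $r<a\asymp n^{-2}$. By Lemma 4, $\xi'(x)=-\frac1{2x}(1+O((x/a)^\eta))$ on $(0,a)$. With (5), this gives $\operatorname{Re}\xi=\frac12\log(a/r)+O(1)$. Thus $|s|^2\asymp r/a$ at exceptional points.

**Step 3: the size of $W=\bar\partial P\,P^{-1}$.** Extend $W$ by $W(\bar z)=\overline{W(z)}$. We claim that
$$\sup_{z}\int_{\mathbb C}\frac{\|D^{-1}WD\|(\zeta)}{|\zeta-z|}\,dA(\zeta)\lesssim\epsilon_n. \tag{13}$$

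*Derivatives of the cutoffs.* On a dyadic shell $\Lambda\asymp t$, the gradient of each cutoff has integral $O(\log(2+t))$ against $|\zeta-z|^{-1}$. For the angular cutoff, the gradient is $O(b/M)$ on a strip of height $O(M/b)$ and length $O(t)$. The radial cutoffs contribute $O(1)$. By (11), the total is $O(1/n)$.

*Derivatives of the models.* By (3) and (4),
$$\Delta\ge yH|\rho|/r\gtrsim ny|\rho|\Lambda^{-3/2}.$$
At non-exceptional points, Lemmas 4(b), 5 and 6(b) bound this part of $D^{-1}WD$ by a constant times
$$\frac{|\bar\partial\tilde Q|}{\Delta(1+\Delta)}\lesssim\frac{(y/\Lambda)^{\kappa-1}}{|\rho|\,(1+ny|\rho|\Lambda^{-3/2})}. \tag{14}$$
Take $\sigma=\min(1,2\kappa/3)<\kappa$, and consider a dyadic shell $\min_E|\zeta-E|\asymp t$. On it,
$$(1+Ky/t)^{-1}\lesssim(1+K)^{-\sigma}(y/t)^{-\sigma}\quad(K\ge0),\qquad \int\frac{(y/t)^{\kappa-1-\sigma}}{|\zeta-z|}\,dA\lesssim t .$$
So the shell contributes $O(t^{\kappa-1/2}(1+nt^{3/2})^{-\sigma})$ if $t\le1$, and $O((nt^{1/2})^{-\sigma})$ if $t\ge1$. The sum over dyadic $t$ is $O(\epsilon_n)$. For $\kappa<2$ it is dominated by $t\asymp n^{-2/3}$.

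*Exceptional points.* Here the bound is $O(nr^{\kappa-1}(a/r)^\theta)$ on $r<a$. It contributes $O(na^\kappa)=O(n^{1-2\kappa})$. This proves (13).

**Step 4: the error matrix.** Put $R=\Theta TP^{-1}$. By (10), it is real on $\mathbb R\setminus\{0,a,b\}$. It therefore extends by reflection to a continuous function on $\mathbb C\setminus\{0,a,b\}$, tending to $I$ at infinity.

Fix $n$ and $\alpha$ for this step. The matrix $R$ is bounded near $a$ and $b$, and near $0$ if $\alpha\ge1$. If $\alpha<1$, the columns of $Te^{-\xi\sigma_3}$ obey the same bounds at $0$ as those of $\Phi_a$, so $R=O(r^{-\theta})$. Hence $\bar\partial R=-RW$ in distributions on $\mathbb C$.

Since $\kappa>\frac12$ and $\theta<\kappa_1$, the bounds above put both $R$ and $W$ in $L^p_{\rm loc}$ for some $p>2$. Repeated use of the Hölder and Sobolev inequalities shows that $R$ is continuous everywhere. The Cauchy–Pompeiu formula gives
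$$R(z)=I-\frac1\pi\int\frac{R(\zeta)W(\zeta)}{z-\zeta}\,dA(\zeta). \tag{15}$$

**Step 5: a weighted bound.** Estimate (13) controls $D^{-1}WD$, not $W$. To use it, put $\Gamma(z,z')=\|D(z)^{-1}D(z')\|$. We need the following inequality, modelled on the "3G" inequalities of potential theory:
$$\frac{\Gamma(z',\zeta)\Gamma(\zeta,z)}{\Gamma(z',z)}\cdot\frac{|z-z'|}{|\zeta-z||\zeta-z'|}\le2\sum_{x\in\{z,z',a,b\}}\frac1{|\zeta-x|}. \tag{16}$$
If $\lambda(\zeta)$ lies between $\lambda(z)$ and $\lambda(z')$, the first factor is $1$ and (16) follows from the triangle inequality.

Suppose $\lambda(\zeta)$ is the smallest of the three, and write $\delta_E(x)=|x-E|+r_E$. The first factor is $\min_{x=z,z'}\lambda(x)^2/\lambda(\zeta)^2\ge1$. So for both $x=z$ and $x=z'$ it is at most
$$\frac{\lambda(x)^4}{\lambda(\zeta)^4}=\frac{\delta_b(x)\delta_a(\zeta)}{\delta_a(x)\delta_b(\zeta)}.$$
By the Ptolemy and triangle inequalities, the second factor is at most $\sum_{x=z,z'}\delta_a(x)/(\delta_a(\zeta)|\zeta-x|)$. The product is thus at most
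$$\sum_{x=z,z'}\frac{\delta_b(x)}{\delta_b(\zeta)|\zeta-x|}\le\sum_{x=z,z'}\Big(\frac1{|\zeta-x|}+\frac1{|\zeta-b|}\Big).$$
If $\lambda(\zeta)$ is the largest, exchange $a$ and $b$. This proves (16).

Now let $Z(z',z)=D(z')^{-1}R(z')^{-1}R(z)D(z)$. By Step 4, $Z_0=\sup\|Z\|/\Gamma$ is finite. Subtract (15) at $z$ and $z'$, and use (13) and (16):
$$\|Z(z',z)-D(z')^{-1}D(z)\|\le C\epsilon_nZ_0\,\Gamma(z',z).$$
Hence $Z_0\le1+C\epsilon_nZ_0$, so $Z_0\le2$ for large $n$. We have proved
$$\|D(z')^{-1}\big(R(z')^{-1}R(z)-I\big)D(z)\|\lesssim\epsilon_n\Gamma(z',z). \tag{17}$$
Letting $z'\to\infty$ gives
$$\|(R-I)D\|\lesssim\epsilon_n(\lambda+\lambda^{-1}). \tag{18}$$

## 6. Proofs of Theorem 1 and the Corollary

Put $C_+=e^{2\ell}/(2\pi\gamma_n^2)$ and $C_-=2\pi\gamma_{n-1}^2e^{-2\ell}$, so that $B_{n-1}^2=C_+C_-$. Orthogonality gives
$$T_{11}T_{12}=C_+\int\frac{p_n^2w}{t-z}\,dt,\qquad T_{21}T_{22}=C_-\int\frac{p_{n-1}^2w}{t-z}\,dt. \tag{19}$$
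Let $\mathcal C$ be a circle about $b$ of radius $2L$ or $3L$, chosen at distance at least $L/2$ from $0$. By (12) and (18), $T=\Theta\beta^{\sigma_3}\Theta+O(\epsilon_n)$ on $\mathcal C$. So both products in (19) equal $-L/(4\rho)+O(\epsilon_n)$ there.

On the positive axis outside $\mathcal C$ there are no exceptional points, so $T$ is bounded. There $\operatorname{Re}\xi\gtrsim n\Lambda^{1/2}$, by (3) and Lemma 4. Since
$$2\pi C_+p_n^2w=|T_{11}e^{-\xi}|^2,\qquad 2\pi C_-p_{n-1}^2w=|T_{21}e^{-\xi}|^2,$$
these tails are exponentially small.

Integrate (19) around $\mathcal C$ against $1$ and $z-b$, and recall that $A_n=\int tp_n^2w$. This gives $C_\pm=\frac L4(1+O(\epsilon_n))$ and the three coefficient formulas.

Define the vector $\mathbf v$ by taking $(-1)^n\sqrt\pi\,\mathbf v$ to be the first column of $Pe^{(i\pi\alpha/2-\xi)\sigma_3}$. Then $\mathbf v=(v_1,v_2)^T$ where the corresponding cutoff equals $1$. In the rest of each region this holds with relative error $O(1/n)$, by (11) and (12). The identity $\Theta T=RP$ reads
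$$2\sqrt{C_+}\,\varphi_n=(R\mathbf v)_2+(R\mathbf v)_1,\qquad 2\sqrt{C_-}\,\varphi_{n-1}=(R\mathbf v)_2-(R\mathbf v)_1. \tag{20}$$
Now (18) gives (2), and Theorem 1 is proved. ∎

For the Corollary, let $z,z'$ lie within $O(r_E)$ of $E$. The Christoffel–Darboux formula, (20) and (17) give
$$2(z-z')K_n(z,z')=\det\big(R(z)\mathbf v(z),R(z')\mathbf v(z')\big)=\det\big(\mathbf v(z),\mathbf v(z')\big)+O(\epsilon_n).$$
In both cases of the Corollary, $r_E=o(\min(E,L))$. Lemma 4 then gives, for bounded complex $X$,
$$f=X(1+o(1))\ \text{ at }z=b+r_bX,\qquad is=\nu-(\nu/2)^{1/3}X(1+o(1))\ \text{ at }z=a-r_aX .$$
Also $(\nu/2)^{1/3}J_\nu(\nu-(\nu/2)^{1/3}X)\to\mathrm{Ai}(X)$ locally uniformly in $\mathbb C$ [DLMF, §10.19(iii)]. This proves the limits locally uniformly for complex $X\ne X'$.

By Lemma 4(b), on these discs
$$\tilde Q(z)=Q(E)+q(E)\log(z/E)+O\big((r_E/L)^{\kappa_1-1/2}\big).$$
So $K_n$ is $1+o(1)$ times an analytic function. Cauchy's formula on two circles of different radii extends the convergence to the diagonal. ∎

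## 7. Proof of Theorem 2

Now $\xi$ is analytic. So $W$ is supported on the transition set, where $\lambda\asymp1$. Then (15) gives $R=I+O(1/n)$ everywhere, which proves the first claim.

Let $\alpha\ge1$ and $\mathcal S_E=\beta^{\sigma_3}S_E(\xi)\beta^{-\sigma_3}$. This matrix is real on the real axis and bounded at $0$. By reflection it is meromorphic, with its only pole at $E$. Let $\Pi$ be the sum of the two principal parts, and put $\mathcal S=\chi_a\mathcal S_a+\chi_b\mathcal S_b$.

On the transition set $d_*\gtrsim n\Lambda^{1/2}$. So Lemma 6(a) gives
$$W=\bar\partial(\mathcal S-\Pi)+O\big((|\nabla\chi_a|+|\nabla\chi_b|)\,n^{-2}\Lambda^{-1}\big).$$
By (15), $R=I+\Pi-\mathcal S+O(n^{-2})$. On $\mathcal C$ we therefore have $\Pi=O(1/n)$ and $T=\Theta(I+\Pi)\beta^{\sigma_3}\Theta+O(n^{-2})$. The two products in (19) become
$$\frac{-L\pm2\Xi}{4\rho}+O(n^{-2}),\qquad \Xi=(z-b)\Pi_{21}-(z-a)\Pi_{12}. \tag{21}$$

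It remains to compute the rational function $\Xi$. Let $E'$ be the other endpoint. From $\xi'=\rho/(2g)$,
$$\rho\,\xi_E=\frac{(E-E')(z-E)^2}{3g(E)}\Big[1+\Big(\frac4{5(E-E')}-\frac{3g'(E)}{5g(E)}\Big)(z-E)+\cdots\Big].$$
Near $E$, $\Xi-\rho\tau$ is analytic, and $\tau\sim\pm1/(6\xi_E)$ with the upper sign at $a$. Hence
$$\Xi=\Xi_\infty+\frac{g(a)}{2(z-a)}-\frac{g(b)}{2(z-b)},\qquad \Xi_\infty=\sum_E\operatorname{Res}_E\big((\mathcal S_E)_{21}-(\mathcal S_E)_{12}\big).$$
At $a$ we have $\xi_a=\frac{k^{3/2}}{3\nu^2}\big(1+\frac{3k}{5\nu^2}+\cdots\big)$. This gives
$$u=-\frac5{72\xi_a}+O(k^{1/2}),\qquad u+\tau=\frac7{72\xi_a}+O(k^{-1/2}).$$
So at both endpoints, up to an analytic function,
$$(\mathcal S_E)_{21}-(\mathcal S_E)_{12}=\pm\frac{7(z-E)+5(z-E')}{72\,\rho\,\xi_E}.$$
Its residue is $\pm\big(\frac{g(E)}{3(E-E')}+\frac{g'(E)}8\big)$. Therefore
$$\Xi_\infty=-\frac{g(a)+g(b)}{3L}-\frac{g'(b)-g'(a)}8 .$$
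Integrating (21) as in §6 gives
$$C_\pm=\frac{L\mp2\Xi_\infty}4+O\Big(\frac L{n^2}\Big),\qquad A_n=\frac{a+b}2+\frac{g(b)-g(a)}{L-2\Xi_\infty}+O\Big(\frac L{n^2}\Big).$$
Since $\Xi_\infty=O(L/n)$ and $g(E)=O(L^2/n)$, the theorem follows. ∎

## 8. Proof of Theorem 3

Fix a nonzero $\phi\in C_c^\infty(1,2)$ with $\phi\ge0$, and a small $c_0>0$. Start with $Q_0=x^3$. Suppose $Q_{j-1}$ has been constructed as a smooth perturbation of $x^3$, compactly supported in $(0,\infty)$. It satisfies (H$_3$).

Take $n=n_j$ very large, and let $a,b,r_b$ belong to $Q_{j-1}$. Put
$$Q_j=Q_{j-1}+\varepsilon\,\phi\Big(\frac{x-b}{r_b}\Big),\qquad \varepsilon=c_0n^{-(2\kappa-1)/3}.$$
Let $Q=\lim Q_j$.

*The hypothesis holds.* For large $n$ we have $q(b)\asymp n$ and $r_b\asymp bn^{-2/3}$, with absolute constants. In $q(bx)/q(b)$ the new bump has height $O(\varepsilon n^{-1/3})$ and width $\asymp n^{-2/3}$. Its $C^\kappa$ norm is therefore $O(1)$. At scale $t\ge b$ that norm is $O((b/t)^{3-\kappa})$, which is summable over rapidly increasing $n_j$. The heights tend to $0$. Hence $Q$ satisfies (H$_\kappa$) with $m=3$.

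*The polynomial moves.* This bump and all later ones lie to the right of $b$. So they do not change $a$ or $b$, or the functions $v_1,v_2,N$ on $[a,b]$.

Let $w,p_n,\varphi_n,K_n$ belong to $Q_{j-1}$. Let $\tilde p_n$ be the orthogonal polynomial for $Q_j$ with the same leading coefficient as $p_n$, and put $\tilde\varphi=\tilde p_n\sqrt w$. Expanding $\tilde p_n-p_n$ in $p_0,\dots,p_{n-1}$, as in Korous's comparison method, gives
$$\tilde\varphi(x)=\varphi_n(x)+\int K_n(x,t)\big(1-e^{-\varepsilon\phi((t-b)/r_b)}\big)\tilde\varphi(t)\,dt. \tag{22}$$
Put $x=b+r_bX$, and multiply $\varphi_n$ and $\tilde\varphi$ by $\lambda(b)\sqrt{L/2}$. By Theorem 1 and the Corollary, $\varphi_n\to\mathrm{Ai}$ and the rescaled kernel tends to the Airy kernel. So (22) gives $\tilde\varphi=\mathrm{Ai}+o(1)+O(c_0)$ on $[1,2]$.

The main term $v_1+v_2$ has a zero $x_j$ whose coordinate $X$ tends to the largest zero $X_0<0$ of $\mathrm{Ai}$. At that point $\lambda(b)N\asymp1$, and Theorem 1 gives $\varphi_n(x_j)=O(1/n)=o(\varepsilon)$. Thus (22) yields
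$$\tilde\varphi(x_j)=\varepsilon\Big(\mathrm{Ai}'(X_0)\int_1^2\frac{\mathrm{Ai}(X)^2\phi(X)}{X-X_0}\,dX+O(c_0)+o(1)\Big).$$
The first term in parentheses is nonzero. For small $c_0$ and large $n_j$ we get $|\tilde\varphi(x_j)|\gtrsim\varepsilon$, with a constant independent of $j$.

Since $Q_j\ge Q_{j-1}$, normalising $\tilde p_n$ can only increase its modulus. Later bumps, placed far enough out, change the finitely many moments that determine this polynomial by arbitrarily little. So the lower bound persists for $Q$ at every $n_j$. ∎
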